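\documentclass{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}

\usepackage{hyperref}

\begin{document}

\title[A short proof of ergodicity for piecewise M\"obius maps]{A short proof of ergodicity for piecewise M\"obius interval maps with planar extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calta, Kraaikamp and Schmidt proved that a piecewise M\"obius interval map with ``bounded non-full range'' and a suitably bounded planar extension is eventually expansive and ergodic, and that the planar system is its natural extension. We give a short, direct proof. It uses neither inducing, nor Adler's theorem, nor the attractor theorem of Arnoux and Schmidt. It also shows that the uniform lower bound on the fibers is unnecessary, and that the hypothesis on ratios of fibers serves only to exclude maps with a single cylinder. As a supplement, we apply the last step of the proof to quilting.
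\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
The terms used in this introduction are defined in \S~\ref{s:back} and \S~\ref{ss:statement}.

\subsection{Historical overview}
In 1926, Knopp \cite{Knopp} proved that the regular continued fraction map is ergodic, by estimating the proportion of each cylinder that an invariant set occupies. R\'enyi \cite{Renyi} extended the method in 1957 to maps with full cylinders and bounded distortion. Adler put the hypotheses into the convenient form now called the folklore theorem, see his afterword to \cite{Bowen}. Many continued fraction maps have cylinders that are not full, and their ergodicity has often been proved one family at a time, as in \cite{LM, NS}.

In 1977, Nakada, Ito and Tanaka \cite{NIT} obtained invariant densities of continued fraction maps from invertible maps of planar regions. Arnoux and Schmidt \cite{AS} later constructed such regions as attractors, for uniformly expanding maps, and gave conditions under which they are natural extensions. In 2022, Calta, Kraaikamp and Schmidt \cite{CKS} took the planar region as the starting point. From bounds on its fibers and a condition on the orbits of the endpoints of cylinders, they deduced eventual expansivity, ergodicity and the natural extension property.

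\subsection{Specific motivation, main result}
Our aim is a simpler proof of this last result, stated below as Theorem~\ref{t:main}. The only earlier proof that we know is the one in \cite{CKS}. It derives expansivity from a hypothesis on ratios of fibers, passes to a first return map, verifies Adler's four conditions for that map, and comes back by a theorem on induced systems (\cite{Schweiger}, Theorem~17.2.4). The natural extension is then obtained from the main results of \cite{AS}.

Much of the work in Adler's theorem goes into constructing an invariant measure, and here the planar extension already supplies one. We therefore stay with the original map and prove a single inequality for its invariant measures, Proposition~\ref{p:lower}. Applied to the measure carried by an invariant set, the inequality gives ergodicity. Applied to the whole measure, it bounds the density from below, and this gives expansivity. The estimate behind it is that a positive affine function on an interval is, on the middle third, at least one third of its supremum. Beyond elementary measure theory, we use only Lebesgue's differentiation theorem and the basic properties of natural extensions.

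Several of the ideas have antecedents. Deducing ergodicity from an inequality on cylinders is Knopp's method. The affine estimate is the M\"obius case of the concavity used by Misiurewicz \cite{Mis} for maps of non-positive Schwarzian derivative. Bounding an invariant density from below by pushing forward an approximation of it is a known device, see for instance \cite{Liverani}. The telescoping in \S~\ref{ss:expansive} is that of (\cite{CKS}, Proposition~3.7), with the ratio hypothesis replaced by two full cylinders of rank two. The use of contraction along fibers in \S~\ref{ss:natExt} comes from \cite{AS}; we replace compactness by convergence in measure.

\medskip
\noindent
{\bf Convention.} Sets and functions are Borel, and $\lambda$ is Lebesgue measure on the line. Statements about invariant sets and planar regions are understood modulo null sets. Results of \cite{CKS} are numbered as in the version of 3 May 2024.

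\subsection{Outline}
Section~\ref{s:back} fixes notation, and \S~\ref{s:main} contains the whole proof of Theorem~\ref{t:main}. Section~\ref{s:quilt} is a supplement on quilting, the second topic of \cite{CKS}; the main proof does not depend on it.

\section{Background}\label{s:back}

\subsection{Natural extensions}\label{ss:basics}
Let $\mathcal T$ be an invertible measure preserving map of a standard probability space, and let $\pi$ be a factor map from $\mathcal T$ to $T$. Then $\mathcal T$ is the {\em natural extension} of $T$ if the functions $\pi\circ\mathcal T^{-n}$, $n\ge 0$, generate the sigma algebra modulo null sets. Equivalently, they separate the points of a set of full measure. In that case $\mathcal T$ is ergodic whenever $T$ is, and the two maps have equal entropy \cite{Rohlin}.

\subsection{Piecewise M\"obius maps and their cylinders}
A map $T$ of an interval $I$ is {\em piecewise M\"obius} if $I$ is covered, up to a null set, by countably many disjoint intervals, on each of which $T$ has the form
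\[
x\mapsto M\cdot x=\frac{ax+b}{cx+d},\qquad \det M=ad-bc=\pm1 .
\]
These intervals are the {\em cylinders}. We take $I$ and the cylinders to be open. A cylinder of {\em rank} $n$ is a nonempty set $K=K_1\cap T^{-1}K_2\cap\dots\cap T^{-(n-1)}K_n$, where the $K_j$ are cylinders. It is an open interval, and it is {\em full} if $T^nK=I$. Its {\em inverse branch} $\varphi:T^nK\to K$ is a M\"obius map, so
\begin{equation}\label{e:affine}
|\varphi'|=\ell^{-2},\quad\text{where $\ell$ is affine and positive on $T^nK$.}
\end{equation}
In particular, if $I$ is bounded then $\inf|\varphi'|>0$ for each inverse branch. The map $T$ is {\em eventually expansive} if, for some $r$ and some $\theta>1$, one has $|(T^r)'|\ge\theta$ on every cylinder of rank $r$.

\subsection{Planar extensions}
Where $T$ is given by $M$, put
\[
\mathcal T(x,y)=\Big(M\cdot x,\ \frac{-1}{M\cdot(-1/y)}\Big).
\]
In the coordinates $x$ and $v=y/(1+xy)$, the measure $d\mu=(1+xy)^{-2}\,dx\,dy$ is $dx\,dv$, and a direct calculation shows that the map is
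\begin{equation}\label{e:skew}
(x,v)\mapsto\Big(M\cdot x,\ \det M\,\big((cx+d)^2\,v-c(cx+d)\big)\Big).
\end{equation}
It is thus affine on vertical lines, with slope $1/T'(x)$, and each of its branches preserves $\mu$.

A {\em planar extension} of $T$ is a set $\Omega\subset\mathbb R^2$, projecting onto $I$, on which $\mathcal T$ is a bijection modulo null sets. Write $\Omega_x=\{y\mid (x,y)\in\Omega\}$ for its fibers, and let
\[
H(x)=\int_{\Omega_x}\frac{dy}{(1+xy)^2}
\]
be the length of the fiber in the coordinate $v$. If $0<\mu(\Omega)<\infty$, then $\mathcal T$ preserves the probability measure $\mu'=\mu/\mu(\Omega)$ on $\Omega$. Hence $T$ preserves its {\em marginal} $d\nu=H\,dx/\mu(\Omega)$. By change of variables, this means that for each $n$ and almost every $z\in I$,
\begin{equation}\label{e:transfer}
H(z)=\sum_{T^nx=z}\frac{H(x)}{|(T^n)'(x)|}\,.
\end{equation}

\section{Bounded non-full range and a bounded positive density suffice}\label{s:main}

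\subsection{Statement of the main result}\label{ss:statement}

\begin{Def}[\cite{CKS}, Definition~3.3]\label{d:range}
The map $T$ has {\em bounded non-full range} if some full cylinder $C$ contains no point of the orbit of any endpoint of a non-full cylinder.
\end{Def}

As usual, an endpoint of a cylinder $K$ is first moved by the M\"obius map belonging to $K$, which sends it to an endpoint of $TK$.

\begin{Thm}[\cite{CKS}, Theorem~3.6]\label{t:main}
Let $T$ be a piecewise M\"obius map of a bounded interval $I$, with a planar extension $\Omega$. Assume that:
\begin{enumerate}
\item[a)] the lengths $\lambda(\Omega_x)$ lie between two positive constants;
\item[b)] $\Omega$ is bounded away from the hyperbola $1+xy=0$;
\item[c)] as $x$ ranges over some full cylinder, the proportion of $\Omega_{Tx}$ (for $\lambda$) filled by the image of $\Omega_x$ stays in a compact subset of $(0,1)$;
\item[d)] $T$ has bounded non-full range.
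\end{enumerate}
Then:
\begin{enumerate}
\item[i.)] $0<\mu(\Omega)<\infty$;
\item[ii.)] $T$ is eventually expansive;
\item[iii.)] $(T,\nu)$ is ergodic;
\item[iv.)] $(\mathcal T,\Omega,\mu')$ is the natural extension of $(T,I,\nu)$, and is ergodic.
\end{enumerate}
\end{Thm}

Of (a), (b) and (c) we use only the following consequence:
\begin{equation}\tag{$*$}
0<H\le B \text{ for some constant $B$, and $T$ has at least two cylinders.}
\end{equation}
To see that it holds, note that a point with $|1+xy|<1/2$ has $\max(|x|,|y|)>1/2$, and so lies within horizontal or vertical distance $2|1+xy|$ of the hyperbola. Thus (b) bounds $|1+xy|$ from below on $\Omega$, and (a) then gives $0<H\le B$. If there were only one cylinder, almost every fiber would be mapped onto a whole fiber, contrary to (c).

For the rest of the proof we assume only $(*)$ and (d), and we fix $C$ as in Definition~\ref{d:range}. Conclusion (i) is immediate from $\mu(\Omega)=\int_I H\,dx$. Since $H>0$, the measure $\nu$ is equivalent to $\lambda$.

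\subsection{Cylinders}

\begin{Lem}\label{l:cyl}
The cylinders of $T$ have the following properties.
\begin{enumerate}
\item[1)] If $K$ has rank $n$, then $T^nK$ either contains $C$ or is disjoint from $C$.
\item[2)] There are two distinct full cylinders of rank two.
\item[3)] For almost every $x$, the rank $n$ cylinder containing $x$ shrinks to $\{x\}$ as $n\to\infty$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The image of a rank $n+1$ cylinder has the form $T(T^nK\cap K')$, with $K$ of rank $n$ and $K'$ of rank one. An endpoint of $T^nK\cap K'$ is either an endpoint of $K'$ or an endpoint of $T^nK$ lying in $K'$. By induction, each endpoint of $T^nK$ is an endpoint of $I$ or lies on the orbit of an endpoint of a non-full cylinder. So the interval $T^nK$ has no endpoint in $C$.

(2) Since $C$ is full and is not the only cylinder, $T$ maps some subinterval of $C$ outside $C$. As $\nu(T^{-1}C)=\nu(C)$, some other cylinder $K$ must have $TK\cap C\neq\emptyset$. By (1), $TK\supset C$. Hence $C\cap T^{-1}C$ and $K\cap T^{-1}C$ are both full.

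(3) Almost every point has an infinite itinerary through the cylinders, and the points with a given itinerary form an interval. Suppose that one of these intervals is nondegenerate. They are disjoint and $\nu$ is finite, so there is one, say $J$, of greatest $\nu$-measure. Then $T^2J$ lies in one such interval $J'$. By (2), $T^{-2}J'$ contains, besides $J$, a nondegenerate interval in a different cylinder of rank two. Thus $\nu(J')=\nu(T^{-2}J')>\nu(J)$, a contradiction.
\end{proof}

\subsection{Ergodicity}
Let $C_0$ be the middle third of $C$, and put $\kappa=1/(9\lambda(C_0))$.

\begin{Prop}\label{p:lower}
If $m$ is a $T$-invariant measure on $I$ with a bounded density, then
\[
m(A)\ \ge\ \kappa\,\lambda(A)\,m(C_0)\qquad\text{for all } A\subset C.
\]
\end{Prop}

\begin{proof}
We claim that every cylinder $K$ of rank $n$ satisfies
\begin{equation}\label{e:oneCyl}
\lambda(K\cap T^{-n}A)\ \ge\ \kappa\,\lambda(A)\,\lambda(K\cap T^{-n}C_0).
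\end{equation}
If $T^nK$ misses $C$, both sides vanish. Otherwise, by Lemma~\ref{l:cyl}(1), the inverse branch $\varphi$ of $K$ is defined on all of $C$. The function $\ell$ of \eqref{e:affine} is affine and positive on $C$, so $\ell\ge\frac13\sup_C\ell$ on $C_0$. Hence $\inf_C|\varphi'|\ge\frac19\sup_{C_0}|\varphi'|\ge\kappa\,\lambda(\varphi C_0)$, and integrating over $A$ gives \eqref{e:oneCyl}.

Let $u$ be the density of $m$, and let $u_n$ be obtained by averaging $u$ over each rank $n$ cylinder. Multiply \eqref{e:oneCyl} by the value of $u_n$ on $K$ and sum over $K$:
\[
\int_{T^{-n}A}u_n\,dx\ \ge\ \kappa\,\lambda(A)\int_{T^{-n}C_0}u_n\,dx .
\]
Because $m$ is invariant, the two integrals differ from $m(A)$ and $m(C_0)$, respectively, by at most $\|u_n-u\|_1$. This tends to zero by Lemma~\ref{l:cyl}(3), Lebesgue's differentiation theorem and bounded convergence.
\end{proof}

\begin{Cor}\label{c:ergodic}
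The system $(T,\nu)$ is ergodic.
\end{Cor}

\begin{proof}
Let $T^{-1}E=E$. Replacing $E$ by its complement if necessary, assume that $\nu(E\cap C_0)>0$. The restriction of $\nu$ to $E$ is invariant. Applying the proposition to it, with $A=C\setminus E$, gives $\lambda(C\setminus E)=0$. Hence $E$ contains almost all of $TC=I$.
\end{proof}

\subsection{Eventual expansivity}\label{ss:expansive}

\begin{Prop}\label{p:expansive}
There are $\beta>0$ and $0<\rho<1$ such that, for all $n$, one has $|(T^{2n})'|\ge(\beta/B)\,\rho^{-n}$ on every cylinder of rank $2n$. In particular, $T$ is eventually expansive.
\end{Prop}

\begin{proof}
Proposition~\ref{p:lower} with $m=\nu$ bounds $H$ from below by a positive constant almost everywhere on $C$. If $\psi:I\to C$ is the inverse branch of $C$, then $H(z)\ge H(\psi z)\,|\psi'(z)|$ by \eqref{e:transfer}. Hence $H\ge\beta$ almost everywhere on $I$, for some $\beta>0$.

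Put $S=T^2$, and let $\varepsilon>0$ be a lower bound for $|\varphi'|$ for the inverse branches of both cylinders in Lemma~\ref{l:cyl}(2). Given $x$, one of these two branches provides a preimage of $Sx$ other than $x$. So \eqref{e:transfer} gives, for almost every $x$,
\[
\frac{H(x)}{|S'(x)|}\ \le\ H(Sx)-\beta\varepsilon\ \le\ \rho\,H(Sx),\qquad\text{where } \rho=1-\beta\varepsilon/B .
\]
By the chain rule,
\[
\frac{\beta}{|(S^n)'(x)|}\ \le\ \frac{H(x)}{|(S^n)'(x)|}\ \le\ \rho^nH(S^nx)\ \le\ \rho^nB .
\]
This is the stated bound almost everywhere. By continuity it holds throughout each cylinder of rank $2n$, and for the one-sided derivatives at its endpoints.
\end{proof}

\subsection{Natural extension}\label{ss:natExt}
The last step uses none of our standing hypotheses.

\begin{Prop}\label{p:natExt}
Let $T$ be any piecewise M\"obius map with a planar extension such that $0<\mu(\Omega)<\infty$. If $1/(T^n)'\to0$ in $\nu$-measure along some sequence of $n$, then $(\mathcal T,\Omega,\mu')$ is the natural extension of $(T,I,\nu)$.
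\end{Prop}

\begin{proof}
For $p\in\Omega$, let $(x_{-n},v_{-n})$ be the coordinates of $\mathcal T^{-n}p$. Iterating \eqref{e:skew} gives
\[
v_0=s_n(x_{-n})+\frac{v_{-n}}{(T^n)'(x_{-n})}
\]
for some Borel function $s_n$. As $\mathcal T$ preserves $\mu'$, the last term has the same distribution as $v_0/(T^n)'(x_0)$. It therefore tends to zero in measure along the given sequence. Thus $v_0$ is a limit in measure of functions of the $x_{-n}$. Since $x_0$ and $v_0$ generate the sigma algebra of $\Omega$, so do the $x_{-n}$, $n\ge0$, modulo null sets.
\end{proof}

Proposition~\ref{p:expansive} gives (ii), Corollary~\ref{c:ergodic} gives (iii), and with Proposition~\ref{p:natExt} they give (iv). This completes the proof of Theorem~\ref{t:main}.

\begin{Rmk}
We have proved the theorem with (a), (b) and (c) replaced by the weaker condition $(*)$. This shortens its applications. For example, the domains used for Nakada's $\alpha$-continued fractions in (\cite{CKS}, \S~5) lie in $[\alpha-1,\alpha]\times[0,1]$ and contain a horizontal strip of full width. Hence $0<H\le\alpha^{-2}$, and no ratios of fibers need be examined.
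\end{Rmk}

\section{Application: quilting and natural extensions}\label{s:quilt}
Quilting, introduced in \cite{KSS}, builds one planar extension from another. We use Proposition~\ref{p:natExt} to show that it preserves the natural extension property, in place of the transcription of bi-infinite orbits in (\cite{CKS}, Proposition~4.6).

\subsection{Setting and statement}
Let $f$ and $g$ be piecewise M\"obius maps with planar extensions $(\mathcal F,\Omega_f)$ and $(\mathcal G,\Omega_g)$ of finite measure. Let $\mathcal C$ be the part of $\Omega_f$ lying over the points where $f$ and $g$ are both defined but use different M\"obius maps. In quilting, one has a countable partition of $\mathcal C$ into sets $\mathcal C_i$, integers $a_i,d_i\ge0$ with $\mathcal F^{1+d_i}=\mathcal G^{1+a_i}$ on $\mathcal C_i$, and a set $X$ of positive measure such that
\begin{equation}\label{e:quilt}
\Omega_f=X\sqcup\bigsqcup_i\bigsqcup_{j=1}^{d_i}\mathcal F^j\mathcal C_i,\qquad
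\Omega_g=X\sqcup\bigsqcup_i\bigsqcup_{j=1}^{a_i}\mathcal G^j\mathcal C_i .
\end{equation}
We also assume that $\mathcal C\subset X$. This condition is not listed in \cite{CKS}. We use it to justify the equality of the two first return maps to $X$, which is asserted in the proof of Proposition~4.7 there. With this proviso, the following is (\cite{CKS}, Theorem~4.3). Here $h$ denotes entropy.

\begin{Thm}
If $\mathcal F$ is ergodic, then so is $\mathcal G$. If $\mathcal F$ is the natural extension of $f$, then $\mathcal G$ is the natural extension of $g$, and
\[
h(g)=\Big(1+\sum_i(a_i-d_i)\,\frac{\mu(\mathcal C_i)}{\mu(\Omega_f)}\Big)^{-1}h(f).
\]
\end{Thm}

\subsection{Proof}
Define $R$ on $X$ to be $\mathcal F^{1+d_i}=\mathcal G^{1+a_i}$ on $\mathcal C_i$, and $\mathcal F=\mathcal G$ elsewhere. The $\mathcal F$-preimage of $\Omega_f\setminus X$ is the union of the $\mathcal F^j\mathcal C_i$ with $0\le j<d_i$. This union misses $X\setminus\mathcal C$ and every $\mathcal F^{d_i}\mathcal C_i$, so $R$ takes its values in $X$. Thus $R$ is the first return map to $X$ of both $\mathcal F$ and $\mathcal G$.

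By \eqref{e:quilt}, $X$ meets almost every orbit of either map. Hence $\mathcal F$, $R$ and $\mathcal G$ are ergodic together. As in \cite{CKS}, Abramov's formula for the return map to such a set \cite{Abramov, Neveu} gives
\[
h(\mathcal F)\,\mu(\Omega_f)=h(R)\,\mu(X)=h(\mathcal G)\,\mu(\Omega_g).
\]
The formula for $h(g)$ follows from this and \eqref{e:quilt} once $\mathcal G$ is known to be natural.

For any planar extension of finite positive measure, put
\[
L_n(p)=H(x_{-n})/|(T^n)'(x_{-n})| .
\]
This is the $v$-length of the set of points having the same $x_{-n}$ as $p$, so it is nonincreasing in $n$. If the extension is natural, these sets shrink to $\{p\}$ once an invariant null set is discarded, and so $L_n\to0$ almost everywhere. The converse follows from Proposition~\ref{p:natExt}, since $L_n$ is distributed as $H/|(T^n)'|$ is under $\nu$, and $H$ is positive $\nu$-almost everywhere.

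Now let $\mathcal F$ be natural. For $p\in X$ write $R^{-k}p=\mathcal F^{-n_k}p=\mathcal G^{-l_k}p$, and let $\xi_k$ be the first coordinate of this point. Distinct M\"obius maps agree at no more than two points, so $(f^{n_k})'(\xi_k)=(g^{l_k})'(\xi_k)$ for almost every $p$. Therefore
\[
L^g_{l_k}(p)=L^f_{n_k}(p)\;H_g(\xi_k)/H_f(\xi_k).
\]
By Poincar\'e recurrence, the last quotient is bounded along a subsequence. Hence $L^g_n\to0$ almost everywhere on $X$. The identity $L^g_{n+1}(\mathcal Gp)=L^g_n(p)/|g'(x_0)|$ extends this to $\Omega_g$, so $\mathcal G$ is natural. \qed

\end{document}
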